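# Generalized Stokes-Einstein relation at arbitrary age: the temperature spectrum of an aging medium

Claude

*Autonomous unpublished manuscript*

## Abstract

The out of equilibrium generalized Stokes-Einstein relation gives the effective temperature of an aging medium when $\omega t_w\gg1$ and the probe obeys a linear Langevin equation. We remove both restrictions. On any time window, the two-time mean-square displacement and response split uniquely into components, each of which obeys the Einstein relation exactly at its own temperature. The resulting spectrum of temperatures governs the heat flow to any linear, energy-conserving thermometer, at arbitrary coupling in a linear medium and at weak coupling in a nonlinear one. We show how to compute it from finitely many data, recover the usual $T_{\rm eff}(\omega,t_w)$ as its slow-aging limit, and give it in closed form for self-similar aging. For quenched harmonic media we obtain a sharp bound on the effective temperature in terms of the phase of the mobility.

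**PACS:** 05.40.-a, 05.70.Ln, 02.50.Ey

**Keywords:** Fluctuation phenomena; Aging; Effective temperature; Microrheology

## 1. Introduction

In a medium at equilibrium, the mean-square displacement of a probe and its mobility are tied together by the generalized Stokes-Einstein relation [1]. In an aging medium this relation fails, and the failure is commonly described by an effective temperature $T_{\rm eff}(\omega,t_w)$, which depends on the frequency and on the age [2,3]. Pottier showed how to deduce this quantity from the two measured functions [4], and her method has been applied to a colloidal glass [5]. It treats the age as a frozen parameter and assumes a linear Langevin equation. It also uses Laplace transforms, which require data at all delays. It therefore gives no information when $\omega t_w$ is of order one, which is where glassy models usually violate the fluctuation-dissipation theorem (FDT).

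Several approaches to this regime exist.

- The two-time fluctuation-dissipation ratio is defined at all ages, but it is identified with a thermometer reading only for well separated time scales [2,6]. In general a given thermometer reads a weighted average [7].
- Mode-dependent temperatures [8] and an exact relation for an aging Maxwell fluid [9] have been obtained in specific models. A Mellin-space relation has been proposed for logarithmic aging [10].
- Recent fluctuation-response identities are exact for non-stationary Markov processes [11]. They involve conjugate variables or state-resolved responses, which a probe experiment does not supply.

Here we obtain an exact relation that uses only the mean-square displacement and the response, with no stationarity and no separation of time scales. The idea is to regard both functions as quadratic forms on force protocols and to diagonalize them together.

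The closest precedent we know is the characteristic noise matrix of Haus and Adler for stationary multiport networks [12], with times playing the role of ports. Assigning a hottest and a coldest temperature to a non-thermal system through the sign of heat flows is also an idea used for quantum states [13]. To our knowledge, the relation for aging media, its thermometric meaning and its consequences below are new. The mathematical tools are classical and are credited where they are used.

Section 2 introduces the two forms and recalls the result of [4]. The general relation is derived in Section 3 and connected to thermometers in Section 4. Section 5 explains how the temperatures are obtained from data. Section 6 treats models with power-law behaviours, and Section 7 concludes.

## 2. Diffusion and drift in an aging medium

### 2.1. Fluctuation and dissipation as quadratic forms

Let $x(t)$ be the position of the probe at age $t$, with $t$ in an interval $I$ called the window. The first measured function is
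$$\Delta(t,s)=\langle[x(t)-x(s)]^2\rangle .\tag{2.1}$$
The second, $\chi(t,s)$, is the mean displacement per unit force at age $t$ caused by a weak constant force switched on at age $s\le t$. We set $\chi(s,t)=\chi(t,s)$. Both functions are assumed continuous and vanish for $t=s$.

A *protocol* is a real function $h$ of bounded variation that vanishes outside a compact part of $I$. Put $W[h]=\int h\,dx\equiv-\int x\,dh$. Since $\int dh=0$, the unperturbed motion satisfies
$$\mathcal C[h]\equiv\langle W[h]^2\rangle=-\frac12\iint\Delta(t,s)\,dh(t)\,dh(s).\tag{2.2}$$
A force $\epsilon h$ adds the mean displacement $\epsilon\int_{s\le t}\chi(t,s)\,dh(s)$. The work it does on this displacement is $\epsilon^2\mathcal D[h]$, where
$$\mathcal D[h]=-\frac12\iint\chi(t,s)\,dh(t)\,dh(s).\tag{2.3}$$
For the indicator function $h=\mathbf 1_{[s,t]}$ one has $\mathcal C=\Delta(t,s)$ and $\mathcal D=\chi(t,s)$. The two forms therefore contain exactly the measured information.

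The medium is called *passive* if $\mathcal D\ge0$. We need only the weaker hypothesis that, for some constant $b\ge0$,
$$2\mathcal D+b\,\mathcal C\ge0 .\tag{2.4}$$
Section 3.2 shows that (2.4) holds automatically for a Brownian probe.

Any protocol can be approximated by smooth ones, or by step functions on grids of vanishing mesh, with $dh$ converging weakly and with bounded total variation. By continuity of $\Delta$ and $\chi$, both forms then tend to zero on the difference. We use this approximation without further comment.

### 2.2. The quasi-stationary relation

Suppose that $\Delta$ and $\chi$ depend only on $t-s$, and denote Laplace transforms by a hat. The mobility is $\hat\mu(z)=z^2\hat\chi(z)$, and $\mu(\omega)=\hat\mu(-i\omega)$. The result of [4] reads
$$z^2\hat\Delta(z)=2\hat\mu(z)\,k\hat{\mathcal T}(z),\qquad T_{\rm eff}(\omega)=\frac{\Re e\,[\hat\mu\hat{\mathcal T}]}{\Re e\,\hat\mu}\bigg|_{z=-i\omega}.\tag{2.5}$$
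With $\tilde h(\omega)=\int h\,e^{i\omega t}dt$, the two forms are in this case
$$\mathcal D[h]=\int\frac{d\omega}{2\pi}\,\Re e\,\mu\,|\tilde h|^2,\qquad \mathcal C[h]=\int\frac{d\omega}{2\pi}\,2kT_{\rm eff}\,\Re e\,\mu\,|\tilde h|^2 .\tag{2.6}$$
The Fourier transformation thus diagonalizes both forms. In an aging medium it no longer does, but another transformation does.

## 3. The generalized Stokes-Einstein relation at arbitrary age

### 3.1. The temperature spectrum

Choose $b'>b$ and set $\mathcal N=2\mathcal D+b'\mathcal C$, so that $\mathcal N\ge(b'-b)\mathcal C\ge0$. Let $\mathcal H$ be the Hilbert space obtained by completing the protocols for $\mathcal N$, after removing null vectors. Both forms are bounded on $\mathcal H$. Hence there is a self-adjoint operator $A$, with $0\le A\le(b'-b)^{-1}$, such that
$$\mathcal C(g,h)=\mathcal N(g,Ah),\qquad 2\mathcal D(g,h)=\mathcal N\big(g,(1-b'A)h\big).\tag{3.1}$$

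We label a spectral value $a$ of $A$ by $\beta=1/a-b'\in[-b,\infty]$. Let $P(E)$ be the spectral projector associated with a set $E$ of values of $\beta$. Define the measures
$$\Delta(t,s;E)=\mathcal C\big[P(E)\mathbf 1_{[s,t]}\big],\qquad \chi(t,s;E)=\mathcal D\big[P(E)\mathbf 1_{[s,t]}\big].$$
If $\xi$ is the spectral measure of the vector $\mathbf 1_{[s,t]}$, they equal $a\,\xi$ and $\frac12(1-b'a)\,\xi$. Since $1-b'a=\beta a$, we obtain
$$\Delta(t,s)=\int\Delta(t,s;d\beta),\qquad\chi(t,s)=\int\chi(t,s;d\beta),$$
$$\boxed{\,2\chi(t,s;d\beta)=\beta\,\Delta(t,s;d\beta)\,}\tag{3.2}$$
for finite $\beta$. A component at $\beta=\infty$, if present, responds without fluctuating.

This decomposition is unique. Consider any projection-valued measure $P'$ whose components are orthogonal for both forms, and such that $2\mathcal D/\mathcal C\in E$ on the range of $P'(E)$ for every closed interval $E$. It is orthogonal for $\mathcal N$ and commutes with $A$. On the range of $P'(E)$, the operator $A$ lies between the extreme values of $1/(\beta+b')$ on $E$. Refining the intervals gives $A=\int P'(d\beta)/(\beta+b')$, so $P'=P$. Different choices of $b'$ give equivalent norms, and hence the same $P$.

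*Under hypothesis (2.4), on any window, $\Delta$ and $\chi$ split uniquely into components that are uncorrelated and have no cross-dissipation. Each component obeys the Einstein relation (3.2), for all pairs of times, at its own temperature $1/k\beta$.*

We call the set of these temperatures the *temperature spectrum*. It reduces to one point $T$ exactly when $\Delta=2kT\chi$. By (2.2) and (2.3), it is invariant under reparametrizations of time. In the stationary case on the whole time axis, (2.6) shows that it is the essential range of $T_{\rm eff}(\omega)$.

For $T'>0$, let $n(T')$ be the number of modes hotter than $T'$, that is, the rank of the projector on $\beta<1/kT'$. Negative temperatures count as hot. By (3.1) and the min-max principle,
$$n(T')=\text{largest dimension of a space of protocols on which }\ \mathcal C-2kT'\mathcal D>0 .\tag{3.3}$$
For a passive medium with $\mathcal D\not\equiv0$, the edges $T_{\min}$ and $T_{\max}$ of the spectrum are the infimum and supremum of
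$$\theta[h]=\frac{\mathcal C[h]}{2k\,\mathcal D[h]} .\tag{3.4}$$
The usual Einstein ratio $\Delta/2k\chi$ is the value of $\theta$ on a single rectangular pulse.

### 3.2. A Brownian probe in a nonlinear medium

Take $I=[0,L]$, shifting the origin of time if necessary. Let the probe have bare mobility $\mu_0$ in a solvent at temperature $T_s$:
$$dx=\mu_0\,[F_t+f(t)]\,dt+\sigma\,dB,\qquad\sigma^2=2\mu_0kT_s .\tag{3.5}$$
Here $B$ is a Wiener process and $f$ is the applied force. The force $F_t$ exerted by the medium may be any bounded, non-anticipating functional of the path of the probe and of random variables independent of $B$, such as the initial state and the noises of the medium. No linearity, Gaussianity or passivity is assumed.

By Girsanov's theorem [14], applying $f$ multiplies the weight of a path by
$$Z=\exp\Big(\frac{\mu_0}{\sigma}\int f\,dB-\frac{\mu_0^2}{2\sigma^2}\int f^2dt\Big).\tag{3.6}$$
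This gives the standard response formula $\mathcal D[h]=(\mu_0/\sigma)\langle W[h]\int h\,dB\rangle$.

Introduce the operator $(Sh)(t)=\langle F_t\int h\,dB\rangle$ and the operator $G$ with kernel $\langle F_tF_s\rangle$. As operators on $L^2(I)$,
$$\mathcal C=\sigma^2+\mu_0\sigma\,(S+S^*)+\mu_0^2\,G,\qquad 2\mathcal D=2\mu_0+\frac{\mu_0^2}{\sigma}(S+S^*).\tag{3.7}$$
For an orthonormal basis $(e_j)$, Bessel's inequality gives $\sum_j(Se_j)(t)^2\le\langle F_t^2\rangle$. So $S$, like $G$, is Hilbert-Schmidt.

Since $F$ is bounded, the law of $x-x(0)$ is equivalent to that of $\sigma B$. Therefore $\mathcal C[h]>0$ for $h\neq0$. Being the sum of $\sigma^2$ and a compact operator, $\mathcal C$ then has a bounded inverse, which proves (2.4).

The multiples of the identity cancel in $2\mathcal D-\mathcal C/kT_s$. Hence $2\,\mathcal C^{-1/2}\mathcal D\,\mathcal C^{-1/2}-1/kT_s$ is Hilbert-Schmidt, and there is a complete family $(h_n)$ with $\mathcal C(h_n,h_m)=\delta_{nm}$ and $2\mathcal D(h_n,h_m)=\beta_n\delta_{nm}$. We expand $\mathbf 1_{[s,t]}$ on this family and put $X_n(t)=\mathcal C(\mathbf 1_{[0,t]},h_n)$.

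*For every medium of the form (3.5) the spectrum is discrete, and*
$$\Delta(t,s)=\sum_n[X_n(t)-X_n(s)]^2,\qquad 2\chi(t,s)=\sum_n\beta_n[X_n(t)-X_n(s)]^2,\tag{3.8}$$
*with $\sum_n(kT_s\beta_n-1)^2<\infty$.*

### 3.3. The link with the Nyquist formula

In [4], the Einstein and Nyquist formulas define the same $T_{\rm eff}(\omega)$. To extend this property, consider on $[0,L]$ a probe of mass $m$ in a trap of stiffness $\kappa$:
$$m\dot v=-\int_0^t\gamma(t,s)\,v(s)\,ds-\kappa x+F(t)+f(t),\qquad v=\dot x .\tag{3.9}$$
The kernel $\gamma$ is continuously differentiable for $s\le t$ and is extended by symmetry. The noise $F$ has bounded covariance. The initial state of the probe is thermal at temperature $T_p$ and independent of $F$.

Given $h$, let $y$ solve the backward Volterra equation
$$-m\dot y+\int_t^L\gamma(s,t)\,y(s)\,ds+\kappa Y=h,\qquad Y(t)=\int_t^Ly,\qquad y(L)=0 .$$
Multiplying (3.9) by $y$ and integrating by parts gives
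$$W[h]=\int y\,(F+f)\,dt+m\,y(0)v(0)-\kappa\,Y(0)x(0).$$
Setting $f=0$ yields $\mathcal C[h]$. Setting $f=h$ yields
$$\mathcal D[h]=\int yh=\tfrac12\iint y\gamma y+\tfrac12\big[m\,y(0)^2+\kappa Y(0)^2\big].$$
Therefore
$$\mathcal C-2kT'\mathcal D=\iint y(t)\big[\langle F(t)F(s)\rangle-kT'\gamma(t,s)\big]y(s)\,dt\,ds+k(T_p-T')\big[m\,y(0)^2+\kappa Y(0)^2\big].\tag{3.10}$$
The map $h\mapsto y$ is injective. Its range contains all smooth $y$ with $y(L)=0$, so it is dense in $L^2$. The last term of (3.10) has rank at most two.

*The count $n(T')$ differs by at most two from the number of positive eigenvalues of the Nyquist kernel $\langle F(t)F(s)\rangle-kT'\gamma(t,s)$, and the two agree at $T'=T_p$.* Up to the two degrees of freedom of the probe itself, the spectrum is thus independent of the mass and of the trap.

## 4. The temperature spectrum and the readings of thermometers

### 4.1. Linear thermometers

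In the spirit of [2], a thermometer is a set of harmonic degrees of freedom $p\in\mathbb R^N$, with energy $|p|^2/2$. It is prepared at temperature $T'$, independently of the medium, and is coupled to the probe during $[0,L]$ by
$$dp=J(t)\,p\,dt+g(t)\,dx,\qquad f=-g(t)\cdot p .\tag{4.1}$$
The matrix $J$ is antisymmetric, and $J$ and $g$ are smooth. This class includes an oscillator attached to the probe by its spring, as well as any finite bath of such oscillators. A time-dependent $g$ represents a variable lossless transmission [15].

One has $d(|p|^2/2)=-f\circ dx$. The modulation therefore supplies no energy, and all the heat
$$Q=\tfrac12\langle|p(L)|^2-|p(0)|^2\rangle$$
comes through the probe. The *reading* is the value of $T'$ for which $Q=0$. A time-dependent rotation of $p$ removes $J$, so we take $J=0$.

### 4.2. Linear medium, arbitrary coupling

Assume that
$$x(t)=x_0(t)+\int_0^tR(t,s)f(s)\,ds,$$
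where the free motion $x_0$ has continuous paths and arbitrary statistics. The kernel $R=-\partial_s\chi$ is continuous for $s<t$ and is $O((t-s)^{\eta-1})$ for some $\eta>0$. After an integration by parts, (4.1) becomes a weakly singular Volterra equation, which has a unique solution.

For $h$ absolutely continuous on $[0,L]$, integration by parts also gives
$$\int h\,dx=\int h\,dx_0+\int f\,Mh\,dt,\qquad (Mh)(s)=h(L)R(L,s)-\int_s^L\dot h(t)R(t,s)\,dt .\tag{4.2}$$
In particular, $\mathcal D[h]=\int h\,Mh\,dt$.

Given a unit vector $e$, define $q(t)\in\mathbb R^N$ and the protocol $h_e$ by
$$\dot q=g\,Mh_e,\qquad h_e=g\cdot q,\qquad q(L)=e .\tag{4.3}$$
This is a backward, weakly singular Volterra equation for $\dot q$, whose Neumann series converges in $L^1$.

From (4.1) and (4.3), $d(q\cdot p)=-f\,Mh_e\,dt+h_e\,dx$. By (4.2), the back-action of the thermometer cancels on integration:
$$e\cdot p(L)=q(0)\cdot p(0)+\int h_e\,dx_0 .$$
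Moreover,
$$1-|q(0)|^2=2\int h_e\,Mh_e\,dt=2\mathcal D[h_e].$$
Squaring the first identity, averaging, and using the second, we find exactly
$$\langle[e\cdot p(L)]^2\rangle-kT'=\mathcal C[h_e]-2kT'\mathcal D[h_e].\tag{4.4}$$
Summing over an orthonormal basis $(e_j)$ gives
$$Q=\frac12\sum_j\big(\mathcal C[h_{e_j}]-2kT'\mathcal D[h_{e_j}]\big).\tag{4.5}$$

The protocols $h_e$ do not depend on $T'$. In a passive medium the reading is therefore $\sum_j\mathcal C[h_{e_j}]/2k\sum_j\mathcal D[h_{e_j}]$, which lies in $[T_{\min},T_{\max}]$. Also, $e\mapsto h_e$ is linear. By (3.3) and (4.4), at most $n(T')$ eigenvalues of the final covariance matrix of $p$ exceed $kT'$.

Both bounds are sharp. Replacing $g$ by $\epsilon g$ gives $h_e=\epsilon\,g\cdot e+O(\epsilon^3)$ in total variation norm. For $N=1$ the reading thus tends to $\theta[g]$, and these values fill the interval between the edges of the spectrum. For finite $N\le n(T')$, choose the components of $g$ to span a space on which $\mathcal C-2kT'\mathcal D>0$. Then all $N$ eigenvalues exceed $kT'$ for small $\epsilon$.

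*In a linear medium, $n(T')$ is exactly the largest number of principal degrees of freedom that the medium can heat in a thermometer prepared at $T'$. If the medium is passive, the closure of the set of all readings, at all coupling strengths, is $[T_{\min},T_{\max}]$.*

### 4.3. Nonlinear medium, weak coupling

Return to the model (3.5), with $N=1$ and coupling $\epsilon g$. Then
$$p(t)=p(0)+\epsilon\int_0^tg\,dx,\qquad f=-\epsilon gp .$$
Since $F$ is bounded, $\sup_t|p(t)|$ has Gaussian tails under the unperturbed law, uniformly for $|\epsilon|\le1$. For small $\epsilon$, Novikov's condition therefore holds, and the weight (3.6) has bounded moments of any fixed order.

Iterating $dZ=(\mu_0/\sigma)Zf\,dB$ once gives, in mean square,
$$Z=1-\epsilon\,\frac{\mu_0}{\sigma}\,p(0)\int g\,dB+O(\epsilon^2).$$
We insert this into $Q=\langle Z\,(\epsilon\,p(0)W[g]+\frac12\epsilon^2W[g]^2)\rangle$. Under the unperturbed law $p(0)$ is centred and independent of $x$ and $B$, with variance $kT'$. The response formula of Section 3.2 then yields
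$$Q=\frac{\epsilon^2}{2}\big(\mathcal C[g]-2kT'\mathcal D[g]\big)+O(\epsilon^3).\tag{4.6}$$

*In a nonlinear medium, some weakly coupled thermometer prepared at $T'$ is heated at order $\epsilon^2$ if and only if $n(T')>0$.* Taking for $g$ a smooth approximation of the mode $h_n$ measures $\beta_n$ to any desired accuracy.

## 5. Determination of the temperatures from the data

### 5.1. Data on a finite window

Suppose that $\Delta$ and $\chi$ are known for ages $t_0<\dots<t_r$. On the protocols $\mathbf 1_{[t_0,t_i]}$, the two forms have the matrices
$$\mathsf C_{ij}=\tfrac12\big[\Delta(t_i,t_0)+\Delta(t_j,t_0)-\Delta(t_i,t_j)\big],\qquad \mathsf D_{ij}=\tfrac12\big[\chi(t_i,t_0)+\chi(t_j,t_0)-\chi(t_i,t_j)\big].$$
When $\mathsf C$ is invertible, the sampled inverse temperatures are the roots of
$$\det(2\mathsf D-\beta\,\mathsf C)=0 .\tag{5.1}$$
By (3.3), the number of roots below $1/kT'$ never exceeds $n(T')$. It tends to $n(T')$ as the grid fills the window. No extrapolation or analytic continuation is needed.

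This is also an improvement in the stationary case. Suppose that a passive medium is known only for delays up to $L$, and let $0\le T_-<T_+<\infty$. If $T_-\le T_{\rm eff}(\omega)\le T_+$ at all frequencies, (2.6) shows that the spectrum of the window $[0,L]$ lies in $[T_-,T_+]$.

Conversely, assume that the window spectrum lies in $[T_-,T_+]$. Then
$$\psi_1=\Delta-2kT_-\chi,\qquad\psi_2=2kT_+\chi-\Delta$$
define non-negative forms on the window. We use Krein's extension theorem [16]: if $\psi$ is continuous and even on $[-L,L]$, with $\psi(0)=0$, and the kernel $\psi(t)+\psi(s)-\psi(t-s)$ is positive semidefinite on $[0,L]$, then
$$\psi(\tau)=\int\frac{1-\cos\omega\tau}{\omega^2}\,\rho(d\omega)$$
for some measure $\rho\ge0$. This formula extends $\psi_1$ and $\psi_2$ to all delays, with measures $\rho_1$ and $\rho_2$. The functions
$$\chi=\frac{\psi_1+\psi_2}{2k(T_+-T_-)},\qquad\Delta=\frac{T_+\psi_1+T_-\psi_2}{T_+-T_-}$$
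describe a stationary passive medium and reproduce the data. Its effective temperature, $(T_+d\rho_1+T_-d\rho_2)/(d\rho_1+d\rho_2)$, lies in $[T_-,T_+]$.

*The data are compatible with $T_-\le T_{\rm eff}(\omega)\le T_+$ if and only if the window spectrum lies in $[T_-,T_+]$.* No analysis of the same data can therefore establish that $T_{\rm eff}$ has a wider range.

### 5.2. Self-similar aging

Consider a passive medium with a clock $u(t)$, continuous and increasing from $-\infty$ to $+\infty$, and an exponent $H$, such that
$$\Delta(t,s)=e^{H(u+u')}\,d(u-u'),\qquad\chi(t,s)=e^{H(u+u')}\,r(u-u'),\tag{5.2}$$
where $u=u(t)$ and $u'=u(s)$. The stationary case is $u=t$, $H=0$. Simple aging corresponds to $u=\ln t$. Once $u$ and $H$ are known, $d$ and $r$ follow from measurements at a single waiting time.

Following Lamperti's transformation [17], write $h=e^{-Hu}\varphi(u)$. For smooth $\varphi$, integrating (2.2) by parts gives a convolution form in $\varphi$ with kernel $\frac12(d''-H^2d)$. This kernel is a distribution of positive type. By the Bochner-Schwartz theorem, it is the Fourier transform of an even tempered measure $\rho_C\ge0$. The same holds for $\mathcal D$, so that
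$$\mathcal C[h]=\int|\tilde\varphi(\Omega)|^2\rho_C(d\Omega),\qquad\mathcal D[h]=\int|\tilde\varphi(\Omega)|^2\rho_D(d\Omega).\tag{5.3}$$
Both forms are now diagonal. The modes are labelled by $\Omega$, which corresponds to the local frequency $\omega=\Omega\,du/dt$. Their temperature is $T(\Omega)=d\rho_C/2k\,d\rho_D$.

To express $T(\Omega)$ through the data, apply (5.3) to mollifications of $\varphi=e^{Hu}\mathbf 1_{[0,y]}$. Fatou's lemma and then dominated convergence give
$$d(y)=2\int\frac{\cosh Hy-\cos\Omega y}{H^2+\Omega^2}\,\rho_C(d\Omega).$$
Averaging over $0\le y\le1$ shows that $\int\rho_C(d\Omega)/(1+\Omega^2)$ is finite. A Laplace transformation in $y$, for $\Re e\,z>|H|$, yields
$$(z^2-H^2)\,\hat d(z)=2\int\frac{z}{z^2+\Omega^2}\,\rho_C(d\Omega).$$
The right-hand side is analytic for $\Re e\,z>0$. At almost every boundary point $z=-i\Omega$, its real part tends to $2\pi$ times the density of $\rho_C$. The same statements hold for $r$ and $\rho_D$.

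*Put $\hat\mu(z)=(z^2-H^2)\hat r(z)$. If the two measures have densities, the temperature of a self-similar medium is given exactly, for all $\Omega$, by*
$$(z^2-H^2)\,\hat d(z)=2\hat\mu(z)\,k\hat{\mathcal T}(z),\qquad T(\Omega)=\frac{\Re e\,[\hat\mu\hat{\mathcal T}]}{\Re e\,\hat\mu}\bigg|_{z=-i\Omega}.\tag{5.4}$$
The result (2.5) of [4] is the special case $u=t$, $H=0$.

### 5.3. Slow aging

We now identify what the quasi-stationary method computes in a medium that does age. Consider media of the type (3.5) on windows $[0,L]$, with $L\to\infty$. Write (3.7) as $\mathcal C=\sigma^2+c_L$ and $2\mathcal D=2\mu_0+m_L$. Assume the following:

- The kernels $c_L(t,s)$ and $m_L(t,s)$ are bounded in modulus by $\Psi(t-s)$, with $\Psi$ even and square-integrable.
- For each $0<a<1$, the kernels $c_L(aL+t,aL+s)$ and $m_L(aL+t,aL+s)$ converge pointwise to functions $c(a,t-s)$ and $m(a,t-s)$.

Freezing the age at $t_w=aL$ gives $2\Re e\,\mu=2\mu_0+\tilde m(a,\omega)$, which we assume positive, and
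$$kT_{\rm eff}(\omega,a)=\frac{\sigma^2+\tilde c(a,\omega)}{2\mu_0+\tilde m(a,\omega)} .$$
Fix $T'>T_s$. By (3.3), $n(T')$ is the number of eigenvalues of $K_L=c_L-kT'm_L$ above $\lambda_0=2\mu_0k(T'-T_s)$. With $K=c-kT'm$, the condition $T_{\rm eff}>T'$ reads $\tilde K>\lambda_0$.

We count these eigenvalues by the method of Kac, Murdock and Szegő [18]. Let $K_L^\Lambda$ be the kernel restricted to delays $\tau$ with $|\tau|\le\Lambda$ and $\Psi(\tau)\le\Lambda$. For $j\ge2$, dominated convergence gives
$$\frac1L\,{\rm tr}\,(K_L^\Lambda)^j\longrightarrow\int_0^1da\int\frac{d\omega}{2\pi}\,\tilde K^\Lambda(a,\omega)^j .$$
The operators $K^\Lambda_L$ are bounded uniformly in $L$. Polynomial approximation then shows that, for all but countably many $\lambda>0$, the number of their eigenvalues above $\lambda$, divided by $L$, tends to the area of $\{\tilde K^\Lambda>\lambda\}$ divided by $2\pi$.

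The remainder $K_L-K_L^\Lambda$ has squared Hilbert-Schmidt norm at most $L\varepsilon_\Lambda$, with $\varepsilon_\Lambda\to0$. It thus has at most $L\varepsilon_\Lambda/\eta^2$ eigenvalues of modulus larger than $\eta$. By the min-max principle, $n(T')$ lies between the counts for $K_L^\Lambda$ at the thresholds $\lambda_0\pm\eta$, up to this error. The Plancherel and Chebyshev inequalities give the same comparison for the areas. We let $L\to\infty$, then $\Lambda\to\infty$, then $\eta\to0$.

*If the level set $T_{\rm eff}=T'$ has zero area, then*
$$\lim_{L\to\infty}\frac{n(T')}{L}=\frac1{2\pi}\,{\rm Area}\,\{(a,\omega)\in[0,1]\times\mathbb R:\ T_{\rm eff}(\omega,a)>T'\}.\tag{5.5}$$
The function $T_{\rm eff}(\omega,t_w)$ of [2,4] thus gives the asymptotic distribution of the exact temperatures, with one mode per area $2\pi$ of the age-frequency plane.

## 6. Temperature spectrum of models with power-law behaviours

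### 6.1. Two identities

Let $h$ be smooth, with compact support in $t>0$. For $0<a<1$, put $G_a(\Omega)=\int h(t)\,t^{-a-i\Omega}dt$. Up to the sign of $\Omega$, this is the function $\tilde\varphi$ of Section 5.2 for $u=\ln t$ and $H=1-a$.

At the point $\zeta=a+i\Omega$, the Mellin transform of $\hat h(\lambda)$ is $\Gamma(\zeta)G_a$. Rotating the contour shows that those of $\tilde h(\pm\omega)$, for $\omega>0$, are $\Gamma(\zeta)e^{\pm i\pi\zeta/2}G_a$. The Mellin-Plancherel formula then gives
$$\int_0^\infty d\lambda\,\lambda^{2a-1}\hat h(\lambda)^2=\int\frac{d\Omega}{2\pi}\,|\Gamma(a+i\Omega)|^2\,|G_a|^2,\tag{6.1}$$
$$\int\frac{d\omega}{2\pi}\,|\omega|^{2a-1}|\tilde h(\omega)|^2=\int\frac{d\Omega}{2\pi}\,\frac{\cosh\pi\Omega}{\pi}\,|\Gamma(a+i\Omega)|^2\,|G_a|^2 .\tag{6.2}$$

### 6.2. The power-law model with aging amplitudes

The model of [3,4] has $\Re e\,\mu=\mu_1|\omega|^{1-\delta}$ and a velocity spectrum $2kT_*\mu_1|\omega|^{1-\nu}$, with $0<\delta,\nu<2$. Put $\alpha=\delta-\nu$.

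We make this model age by multiplying its mobility kernel by $(ts)^{-\ell}$ and its free velocity by $t^{\alpha/2-\ell}$, where $\ell$ is any real number. Freezing the age gives the power law found in [4],
$$T_{\rm eff}=T_*(|\omega|t_w)^\alpha .$$

For the exact result, apply (6.2) to $t^{-\ell}h$ with $a=1-\delta/2$ to obtain $\mathcal D$, and to $t^{\alpha/2-\ell}h$ with $a=1-\nu/2$ to obtain $\mathcal C$. The same function $G_a$ appears in both cases. Therefore
$$T(\Omega)=T_*\left|\frac{\Gamma(1-\frac\nu2+i\Omega)}{\Gamma(1-\frac\delta2+i\Omega)}\right|^2,\qquad\Omega=\omega t_w .\tag{6.3}$$
By Stirling's formula, $T(\Omega)=T_*|\Omega|^\alpha[1+O(\Omega^{-2})]$ at large $|\Omega|$.

For $\nu>\delta$, the quasi-stationary temperature diverges at low frequency. The exact one does not. The product formula
$$|\Gamma(a+i\Omega)|^2=\Gamma(a)^2\prod_{j\ge0}\Big[1+\frac{\Omega^2}{(a+j)^2}\Big]^{-1}$$
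shows that (6.3) decreases with $|\Omega|$. *The supremum of the thermometer readings is then finite and equals*
$$T_{\max}=T_*\left[\frac{\Gamma(1-\nu/2)}{\Gamma(1-\delta/2)}\right]^2 .\tag{6.4}$$

### 6.3. A quenched harmonic medium

Let $x$ be a sum of independent overdamped modes, with relaxation rates $\lambda$ and compliances $w(d\lambda)\ge0$. Then $\chi(\tau)=\int w(d\lambda)(1-e^{-\lambda\tau})$, assumed finite. The medium is in equilibrium at $T_0$ until age zero, when the bath temperature is changed to $T$.

The covariance of a mode is $w\,[kTe^{-\lambda|t-s|}+k(T_0-T)e^{-\lambda(t+s)}]$. Hence
$$\mathcal C=2kT\,\mathcal D+k(T_0-T)\,\mathcal E,\qquad\mathcal E[h]=\int w(d\lambda)\,\lambda^2\hat h(\lambda)^2\ge0 .\tag{6.5}$$

We bound $\mathcal E$ by an argument in the spirit of Helson and Szegő [19]. The mobility is $\mu(\omega)=\int w(d\lambda)\,\lambda\omega/(\omega+i\lambda)$. For smooth $h$ supported in $t>0$, the function $\tilde h$ is analytic and rapidly decreasing in the upper half plane. Closing the contour there gives
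$$\int\frac{d\omega}{2\pi}\,\mu\,\tilde h^2=0,\qquad\int\frac{d\omega}{2\pi}\,\mu^*\,\tilde h^2=-\mathcal E[h].$$
For any constant $c$, therefore, $\mathcal E[h]\le\int\frac{d\omega}{2\pi}|\mu^*-c\mu|\,|\tilde h|^2$.

Let $\vartheta(\omega)=\arg\mu(\omega)$ and $\vartheta_m=\sup_\omega|\vartheta|\le\pi/2$, and choose $c=\cos2\vartheta_m$. Then
$$\frac{|\mu^*-c\mu|^2}{(2\Re e\,\mu)^2}=\frac{\cos^4\vartheta_m}{\cos^2\vartheta}-\cos2\vartheta_m\le\sin^2\vartheta_m ,$$
so that $\mathcal E\le2\sin\vartheta_m\,\mathcal D$. Combined with (3.4) and (6.5), this gives the following bound.

*In any quenched harmonic medium, every temperature $T_{\rm mode}$ of the spectrum, and hence every reading, satisfies*
$$0\le\frac{T_{\rm mode}-T}{T_0-T}\le\sin\vartheta_m .\tag{6.6}$$
When the Stokes law relates $\mu$ to a complex shear modulus $G$, one has $\sin\vartheta_m=\sup_\omega G'/|G|$. The part of the quench that a thermometer can detect is limited by the elastic fraction of the modulus.

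### 6.4. A quenched power-law medium

Take $w(d\lambda)=\chi_1\delta\,\lambda^{-1-\delta}d\lambda/\Gamma(1-\delta)$ with $0<\delta<1$. Then
$$\chi=\chi_1\tau^\delta,\qquad\Re e\,\mu=\chi_1\Gamma(1+\delta)\sin\frac{\pi\delta}2\,|\omega|^{1-\delta}.$$
The case $\delta=1/2$ describes a monomer of a long Rouse chain, or a point of the Edwards-Wilkinson line whose aging was studied in [20].

We apply (6.1) to $\mathcal E$ and (6.2) to $\mathcal D$, both with $a=1-\delta/2$. Using $\delta/\Gamma(1-\delta)=\Gamma(1+\delta)\sin(\pi\delta)/\pi$, we obtain
$$T(\Omega)=T+(T_0-T)\,\frac{\cos(\pi\delta/2)}{\cosh\pi\Omega}.\tag{6.7}$$
Here $\vartheta_m=(1-\delta)\pi/2$. The value at $\Omega=0$ thus saturates (6.6), which is therefore sharp.

This example shows that the usual two-time definitions do not give the range of thermometer readings. From (6.5),
$$\Delta(t,s)=2kT\chi(t,s)+k(T_0-T)\chi_1\big[2(t+s)^\delta-(2t)^\delta-(2s)^\delta\big].$$
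Express each candidate temperature as a fraction of the way from $T$ to $T_0$.

For the Einstein ratio $\Delta/2k\chi$, the fraction is
$$\frac{2-(1+y)^\delta-(1-y)^\delta}{2y^\delta},\qquad y=\frac{t-s}{t+s}.$$
The numerator is a series in $y^2$ with positive coefficients and no constant term. The fraction therefore increases with $y$ and never exceeds $1-2^{\delta-1}$.

For the local ratio $\partial_s\Delta/2k\,\partial_s\chi$, the fraction is $[(2s)^{\delta-1}-(t+s)^{\delta-1}](t-s)^{1-\delta}$. It diverges as $s/t\to0$.

For the Rouse chain, the first definition stops at $1-1/\sqrt2\simeq0.29$ and the second is unbounded, whereas the readings extend exactly to $1/\sqrt2\simeq0.71$. After cooling, a suitable thermometer prepared at $(T_0+T)/2$ is heated, although all the Einstein ratios of the medium lie below that temperature.

## 7. Conclusion

The central result is the relation (3.2), with its discrete form (3.8). It extends the generalized Stokes-Einstein relation of [4] to arbitrary ages, finite windows and nonlinear media, and requires the same two kinds of measurement. The heat-flow formulas (4.5) and (4.6) show that the temperatures it defines are those that thermometers read. The earlier relation is recovered exactly as a special case of (5.4), and asymptotically through the area law (5.5). The formulas (6.3), (6.6) and (6.7) cover the regime $\omega t_w\lesssim1$, which the quasi-stationary method cannot reach.

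The thermometers considered here are linear, and for nonlinear media their readings have been established only at weak coupling. The spectrum also refers to one observable, the position of the probe. Whether different observables of a glass share the same spectrum remains a question about the material, which Eq. (5.1) allows one to test at any age.
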